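\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}\,}
\newcommand\Prob{\mathbb{P}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\title{Water transport on infinite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place a barrel at each vertex of an infinite quasi-transitive graph, fill the barrels to
independent uniform levels, and try to raise the level in one of them by repeatedly evening out
neighboring barrels. H\"aggstr\"om and Hirscher showed that one can almost surely get arbitrarily
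close to a full barrel, except on the line graph $\Z$, where the best possible level is a
non-degenerate random variable. We give a short, self-contained proof. Its main step is an explicit
upper bound on the amount of water in the intervals of $\Z$ that no move can violate. This
replaces the analysis of a dual process on which the earlier proof relies.
\end{abstract}

\section{Introduction}

Think of the vertices of a graph as equal barrels, each partly filled with water, and of the edges
as pipes. The pipes can be opened one at a time to let two neighboring levels approach each other.
How high can the water be made to rise in one particular barrel?

To make this precise, let $G=(V,E)$ be a connected simple graph of bounded degree, and let
$\eta_0\in[0,1]^V$ be the initial profile of water levels. The {\em move} in round $k$ consists of
an edge $\langle x,y\rangle$ and a number $\mu_k\in[0,\tfrac12]$. It sets
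\begin{equation}\label{update}
\begin{aligned}
\eta_k(x)&=(1-\mu_k)\,\eta_{k-1}(x)+\mu_k\,\eta_{k-1}(y),\\
\eta_k(y)&=(1-\mu_k)\,\eta_{k-1}(y)+\mu_k\,\eta_{k-1}(x)
\end{aligned}
\end{equation}
and has no effect on the remaining barrels.

\begin{definition}
For a {\em target vertex} $v\in V$, we write $\kappa(v)$, or $\kappa(v;\eta_0)$, for the supremum of
$\eta_T(v)$ over all $T\in\N_0$ and all sequences of $T$ moves.
\end{definition}

The problem was posed by H\"aggstr\"om and Hirscher \cite{HH15} and has its roots in work on the
Deffuant model of opinion formation \cite{Lanchier,Hag}. Their central result (Thm.\ 5.3 in
\cite{HH15}) concerns infinite quasi-transitive graphs with i.i.d.\ uniform initial levels:
$\kappa(v)$ is non-degenerate on the line graph $\Z$, and equals $1$ almost surely on all the
others. The journal version (Thm.\ 3.1 in \cite{HH19}) adds that on $\Z$ it lies strictly between
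$\tfrac12$ and $1$ and has both values in its support. We prove this stronger form as Theorem
\ref{qt} below. The results of \cite{HH15} on finite graphs are not our subject.

The proofs in \cite{HH15,HH19} go through a dual process called {\em Sharing a drink} (SAD). For
$\Z$, the difficult part is imported from H\"aggstr\"om \cite{Hag}: so-called two-sidedly flat
vertices occur with positive probability (La.\ 4.3 there), and their level can never move far from
$\tfrac12$ (La.\ 6.3). The latter rests on the duality and on a study of the shapes that
SAD-profiles can take. The proof that $\kappa(v)<1$ uses duality once more, together with a
zero-one law. For the other graphs, a SAD-procedure is combined with martingale convergence.

We use none of these tools. On $\Z$, a move replaces the amount of water in an interval by an
average of the amounts in that interval and two adjacent ones. An upper bound that is concave in
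each endpoint of the interval is therefore preserved for all time. What is new here is the
observation that such a {\em barrier} can be small at the target vertex and still leave room for the
random fluctuations everywhere else. Induction over a family of bounds on sums is itself a known
device. Gollin et al.\ (Sect.\ 2 in \cite{Tea}) use it to follow one unit of liquid on an arbitrary
graph, and Chen, Tao and Tao (La.\ 1 in \cite{CTT}) use linear barriers for the end segments of a
finite path.

Section \ref{det} contains two deterministic lemmas, the second of which provides the barrier. In
Section \ref{inf} we turn to random levels. On graphs other than $\Z$ we keep the strategy and the
geometric idea of \cite{HH15}, but run the strategy forwards in time, so that its analysis comes down
to one expectation. On $\Z$ we check the barrier by a union bound. Beyond textbook facts, the only
result we quote is Hoeffding's inequality.

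\section{Leveling and barriers}\label{det}

For a fixed move sequence, $\eta_T(v)$ is a convex combination of finitely many initial levels.
Hence $\kappa(v;\eta)$ is non-decreasing in $\eta$ and $1$-Lipschitz in the supremum norm. It is
also measurable, being a supremum of functions that are continuous in the product topology.
Clearly $\eta(v)\leq\kappa(v;\eta)\leq1$, and applying a move to $\eta$ cannot increase
$\kappa(v;\eta)$.

To {\em level} a finite set $A\subseteq V$ means to replace all levels in $A$ by their average. The
first lemma allows us to treat this as a move. It is a compactness version of the energy argument
in \cite{Hag,HH15}.

\begin{lemma}\label{level}
Leveling a finite connected set $A$ does not increase $\kappa(v)$.
\end{lemma}

\begin{proof}
Given $\eta$, consider the profiles $\eta'$ that agree with $\eta$ outside $A$, have the same sum
over $A$, and satisfy $\kappa(v;\eta')\leq\kappa(v;\eta)$. They form a non-empty compact set, which
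is preserved by moves inside $A$. A member that minimizes $\sum_{u\in A}\eta'(u)^2$ is constant on
$A$, since averaging two unequal neighbors would lower this sum. So it is the leveled profile.
\end{proof}

Now let $G$ be the line graph $\Z$, in which consecutive integers are neighbors. For integers
$a\leq b$, denote the amount of water in the interval $(a,b]$ after round $k$ by
$$S_k(a,b)=\sum_{a<u\leq b}\eta_k(u).$$
The barrier is built from the function
$$g(a,b)=4\sqrt{b-a}+(a^2+b^2)^{1/4},\qquad a\leq b.$$
Its second term gives extra room to intervals far from the origin. Its first term makes up for the
lack of concavity of the second.

\begin{lemma}\label{barrier}
Let $c,\epsilon\geq0$. If $S_0(a,b)\leq c\,(b-a)+\epsilon\,g(a,b)$ for all integers $a<b$, then
$\kappa(0)\leq c+5\epsilon$.
\end{lemma}

\begin{proof}
For real $a<b$ and $r=\sqrt{a^2+b^2}$ we have $(b-a)^{3/2}\leq(\sqrt2\,r)^{3/2}\leq2\,r^{3/2}$, so
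$$\frac{\partial^2g}{\partial b^2}=-(b-a)^{-3/2}+\tfrac12\,r^{-3/2}-\tfrac34\,b^2\,r^{-7/2}\leq0.$$
By continuity and the symmetry $g(a,b)=g(-b,-a)$, the function
$\phi(a,b)=c\,(b-a)+\epsilon\,g(a,b)$ is thus concave in each variable separately on $\{a\leq b\}$.

We show by induction on $k$ that $S_k(a,b)\leq\phi(a,b)$ for all integers $a\leq b$, whatever moves
are made. For $a=b$ this is trivial, and for $k=0$ it is our assumption. If $a<b$, the only moves
that change the amount in $(a,b]$ are those along $\langle b,b+1\rangle$ and $\langle a,a+1\rangle$.
In the first case, (\ref{update}) with $\mu=\mu_k\leq\tfrac12$ gives
\begin{align*}
S_k(a,b)&=S_{k-1}(a,b)+\mu\,\big(\eta_{k-1}(b+1)-\eta_{k-1}(b)\big)\\
        &=\mu\,S_{k-1}(a,b-1)+(1-2\mu)\,S_{k-1}(a,b)+\mu\,S_{k-1}(a,b+1)\\
        &\leq\mu\,\phi(a,b-1)+(1-2\mu)\,\phi(a,b)+\mu\,\phi(a,b+1)\ \leq\ \phi(a,b).
\end{align*}
The second case is the same with $(a\pm1,b)$ in place of $(a,b\pm1)$. In particular,
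$\eta_k(0)=S_k(-1,0)\leq\phi(-1,0)=c+5\epsilon$.
\end{proof}

\section{On infinite graphs}\label{inf}

From now on, $G$ is infinite and the initial levels are i.i.d.\ $\mathrm{unif}([0,1])$. We begin
with the condition from \cite{HH15} under which the target barrel can be filled as nearly as we wish.

\begin{definition}
A self-avoiding path $H=(v_1,v_2,\dots)$ in $G$ is a {\em neighbor-rich half-line} if there are
distinct vertices $u_1,u_2,\dots$ outside $H$ and an injection $f:\N\to\N$ such that $u_k$ is
adjacent to $v_{f(k)}$ for every $k$, and $\sum_k 1/f(k)=\infty$.
\end{definition}

\begin{theorem}[Thm.\ 5.1 in \cite{HH15}]\label{rich}
If $G$ contains a neighbor-rich half-line, then $\kappa(v)=1$ almost surely for every $v\in V$.
\end{theorem}

\begin{proof}
Let $P$ be the vertex set of a path from $v$ to $v_1$. Discard the finitely many $u_k$ that lie in
$P$, and number the others so that $f$ is increasing. The sets $A_k=P\cup\{v_1,\dots,v_{f(k)}\}$
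are nested and connected, they contain $v$ but none of the $u_j$, and $\sum_k1/(|A_k|+1)=\infty$.

Fix $w\in(0,1)$ and $n\in\N$, and let $Y_k$ be the indicator of $\{\eta_0(u_k)\geq w\}$. For
$k=n,n-1,\dots,1$ in this order, level $A_k\cup\{u_k\}$ if $Y_k=1$, and do nothing otherwise. After
step $k$, all levels in $A_k$ are at least $w\,(1-p_k)$, where
$$p_k=\prod_{j=k}^n\Big(1-\frac{Y_j}{|A_j|+1}\Big),\qquad p_{n+1}=1.$$
Indeed, before step $k$ they are at least $w\,(1-p_{k+1})$ by downward induction, and $u_k$ is still
untouched. If $Y_k=0$ there is nothing more to show, and if $Y_k=1$ the new common level is at least
$$\frac{|A_k|\,w\,(1-p_{k+1})+w}{|A_k|+1}=w\,(1-p_k).$$
Lemma \ref{level} now gives $\kappa(v)\geq w\,(1-p_1)$. Since the $Y_j$ are independent,
$$\E\kappa(v)\geq w\,\bigg(1-\prod_{j=1}^n\Big(1-\frac{1-w}{|A_j|+1}\Big)\bigg)\longrightarrow w
\qquad\text{as }n\to\infty.$$
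Letting $w\to1$, we get $\E\kappa(v)=1$, which proves the claim because $\kappa(v)\leq1$.
\end{proof}

The main theorem is about the following class of graphs.

\begin{definition}
A graph is {\em quasi-transitive} if its automorphism group has only finitely many orbits on the
vertex set.
\end{definition}

\begin{theorem}[Thm.\ 5.3 in \cite{HH15}, Thm.\ 3.1 in \cite{HH19}]\label{qt}
Let $G$ be an infinite connected quasi-transitive graph with i.i.d.\ $\mathrm{unif}([0,1])$ initial
levels, and let $v\in V$.
\begin{enumerate}[(a)]
\item If $G$ is the line graph $\Z$, then $\kappa(v)$ is non-degenerate. More precisely,
$\tfrac12<\kappa(v)<1$ almost surely, and both $\tfrac12$ and $1$ belong to the support of its
distribution.
\item If $G$ is any other graph, then $\kappa(v)=1$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
We may take $v=0$. Fix $\epsilon\in(0,\tfrac1{12})$ and call an interval $(a,b]$, $a<b$,
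{\em overfull} if
$$S_0(a,b)>(\tfrac12+\epsilon)\,(b-a)+\epsilon\,g(a,b).$$
Hoeffding's inequality \cite{Hoeffding} states that a sum of $n$ independent $[0,1]$-valued random
variables exceeds its mean by $s>0$ or more with probability at most $e^{-2s^2/n}$. Take $n=b-a$ and
$s=\epsilon\,(n+g(a,b))$, so that $s^2\geq4\epsilon^2n\,g(a,b)$. This yields
\begin{equation}\label{tail}
\Prob\big((a,b]\text{ is overfull}\big)\leq\exp\big(-8\epsilon^2(a^2+b^2)^{1/4}\big),
\end{equation}
and the right-hand side is summable over $(a,b)\in\Z^2$.

Choose $R$ so large that these bounds add up to less than $1$ over the intervals not contained in
$[-R,R]$. Condition on the event, of positive probability, that $\eta_0(u)\leq\tfrac12$ for all
$|u|\leq R$. Then no interval inside $[-R,R]$ is overfull. Moreover, (\ref{tail}) remains valid,
because the levels are still independent with means at most $\tfrac12$. So with positive probability
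there is no overfull interval at all, and Lemma \ref{barrier} shows that
\begin{equation}\label{low}
\Prob\big(\kappa(0)\leq\tfrac12+6\epsilon\big)>0.
\end{equation}
On the other hand, $\kappa(0)\geq\eta_0(0)$, so $1$ is in the support. Hence $\kappa(0)$ is
non-degenerate.

It remains to prove the two strict inequalities. Almost surely all initial levels are below $1$ and,
by (\ref{tail}) and the Borel--Cantelli lemma, only finitely many intervals are overfull. Then there
is a $t\in(0,1]$ such that
$$S_0(a,b)\leq(1-t)\,(b-a)+t\,\big((\tfrac12+\epsilon)\,(b-a)+\epsilon\,g(a,b)\big)
\qquad\text{for all }a<b.$$
Indeed, as $S_0(a,b)<b-a$, every $t$ will do for an interval that is not overfull, and every small
enough $t$ for one that is. Lemma \ref{barrier} gives
$\kappa(0)\leq1-t+t\,(\tfrac12+6\epsilon)<1$.

Finally, as in \cite{HH19}, the non-degenerate symmetric random walk $S_0(-1,n-1)-\tfrac n2$ almost
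surely takes a positive value for some $n\in\N$ (see Thm.\ 4.1.2 in \cite{Durrett}). Leveling
$\{0,\dots,n-1\}$ shows that $\kappa(0)>\tfrac12$. Since $\epsilon$ in (\ref{low}) can be
arbitrarily small, $\tfrac12$ is in the support.
\end{proof}

\begin{proof}[Proof of (b)]
By Theorem \ref{rich}, it suffices to find a neighbor-rich half-line. The only infinite connected
graphs with all degrees at most $2$ are $\Z$ and the one-sided infinite path, and the latter is not
quasi-transitive. So $G$ has a vertex of degree at least $3$. The distance to the nearest such vertex
is constant on orbits, hence bounded by some $D\in\N$.

By K\"onig's lemma, there is a path $H=(v_1,v_2,\dots)$ in which $v_i$ and $v_j$ are at graph
distance $|i-j|$ for all $i,j$. A vertex of $H$ has at most two neighbors on $H$, so each vertex of
degree at least $3$ lies outside $H$ or has a neighbor outside $H$. Consequently, with $M=2D+3$, the
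ball of radius $D+1$ around $v_{kM}$ contains a vertex outside $H$ for every $k\in\N$. As this ball
is connected, it contains an edge $\langle v_{f(k)},u_k\rangle$ with $u_k$ outside $H$. The balls are
disjoint, so the $u_k$ are distinct and $f$ is injective. Since $f(k)\leq kM+D+1\leq2kM$, the series
$\sum_k1/f(k)$ diverges.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The extensions to other distributions mentioned in \cite{HH15} need no further ideas. The proof
of Theorem \ref{rich} applies to any independent levels in $[0,1]$ for which
$\inf_u\Prob(\eta_0(u)\geq w)>0$ for all $w<1$: this infimum takes the place of $1-w$. For i.i.d.\
levels on $\Z$ with any non-degenerate law on $[0,1]$ of mean $m$, the proof of (\ref{low}) works with
$m$ in place of $\tfrac12$. Together with $\kappa(0)\geq\eta_0(0)$, it shows that $\kappa(0)$ is
non-degenerate.

\item For uniform levels on $\Z$, the support of $\kappa(0)$ is in fact all of $[\tfrac12,1]$. Given
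the levels away from $0$, we can write $\kappa(0)=h(\eta_0(0))$, where $h$ is non-decreasing and
$1$-Lipschitz with $h(1)=1$. By (\ref{low}), $h(0)\leq\tfrac12+6\epsilon$ with positive probability.
In that case $h$ takes every value $x\in[\tfrac12+6\epsilon,1]$, so $|\kappa(0)-x|\leq\delta$ has
conditional probability at least $\delta$ for all $\delta\in(0,1)$.

\item Lemma \ref{barrier} is not a reproof of La.\ 6.3 in \cite{Hag}. That lemma assumes two-sided
bounds on the intervals containing the target vertex, whereas ours assumes an upper bound on every
interval. For independent levels the additional intervals cost only a union bound, and including them
is what makes the hypothesis invariant under moves.
\end{enumerate}
\end{remark}

\end{document}
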